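\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{known}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\leg}{\Lambda}
\newcommand{\rr}{\mathbb R}
\newcommand{\kk}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\tL}{\widetilde L}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ms}{SS}

\begin{document}

\title[A Parity Obstruction to Non-Orientable Endocobordisms]{A Parity Obstruction to Non-Orientable Lagrangian Endocobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

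\begin{abstract}
A Legendrian knot in $\rr^3$ is known to have no exact, non-orientable Lagrangian endocobordism if it is exactly fillable or, more generally, if its Chekanov--Eliashberg algebra has a finite-dimensional representation. We give an obstruction that needs no finiteness. It applies to knots with non-zero contact homology whose sheaves separate into even and odd parts. As a consequence, the non-destabilizable, non-maximal $tb$ representative of $m(10_{161})$ has no exact, non-orientable endocobordism, which answers a question of Capovilla-Searle and Traynor. The same holds for infinitely many maximal $tb$ knots with no finite-dimensional representation.
\end{abstract}

\maketitle

\section{Introduction}

Every Legendrian knot is joined to itself by a Lagrangian cylinder, and one can ask which other surfaces can take the place of this cylinder. We work in the symplectization $(\rr\times\rr^3,d(e^t\alpha))$, $\alpha=dz-y\,dx$. A Lagrangian cobordism there has a positive end cylindrical over a Legendrian knot $\leg_+$ and a negative end cylindrical over a Legendrian knot $\leg_-$. It is an endocobordism when $\leg_+=\leg_-$. For exact, non-orientable endocobordisms, existence depends on the knot:

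\begin{known}[Capovilla-Searle and Traynor, \cite{CT}]
Stabilized Legendrian knots have exact, non-orientable Lagrangian endocobordisms. Exactly fillable Legendrian knots do not.
\end{known}

The second statement was later strengthened using Floer theory:

\begin{known}[Chantraine, Dimitroglou Rizell, Ghiggini, and Golovko, \cite{CDGG}]
If the Chekanov--Eliashberg algebra of $\leg$ has an augmentation, or more generally a finite-dimensional representation, then every exact Lagrangian endocobordism for $\leg$ is orientable.
\end{known}

To our knowledge this is the strongest obstruction available. Both proofs compare finite dimensions, and there are knots for which no such comparison can be made. Let $\leg_{161}$ be the non-maximal $tb$ representative of $m(10_{161})$ studied by Shonkwiler and Vela-Vick, \cite{SV}. Let $\leg_{132}$ be the maximal $tb$ representative of $m(10_{132})$ that Sivek calls $K_2$, \cite{Si}. Both have non-zero contact homology, so neither is stabilized, and neither has a finite-dimensional representation, \cite[Section 3]{Si}. Capovilla-Searle and Traynor asked whether $\leg_{161}$ has an exact, non-orientable endocobordism, \cite[Question 6.2]{CT}.

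We replace dimension by parity. A sheaf on a Legendrian knot, possibly of infinite rank, has a graded vector space as its microstalk. We call the knot \emph{parity-split} if, for each of its sheaves, projection onto the even part of the microstalk is induced by an endomorphism of the sheaf; see Definition~\ref{def:split}. Write $LCH_*(\leg)$ for the full Legendrian contact homology of Section~\ref{ssec:dga}.

\begin{thm}\label{thm:main}
If $\leg$ is parity-split and $LCH_*(\leg)\neq0$, then $\leg$ has no exact, non-orientable Lagrangian endocobordism.
\end{thm}

In fact, the two hypotheses are used at different ends of the cobordism:

\begin{thm}\label{thm:cob}
If $LCH_*(\leg_-)\ne0$ and $\leg_+$ is parity-split, then every connected, exact Lagrangian cobordism with negative end $\leg_-$ and positive end $\leg_+$ is orientable.
\end{thm}

These theorems are proved in Section~\ref{sec:obstruct}; the cobordisms are not assumed to be decomposable. The splitting hypothesis can be checked without reference to sheaves:

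\begin{thm}\label{thm:criteria}
A Legendrian knot $\leg$ is parity-split in each of the following cases:
\begin{enumerate}
\item $r(\leg)=0$ and $LCH_*(\leg)$ vanishes in negative degrees;
\item $LCH_*(\leg)$ vanishes in odd degrees, and every graded module over it has projective dimension at most $1$;
\item $\leg$ is a connected sum of parity-split knots.
\end{enumerate}
\end{thm}

So a knot with $r=0$ whose contact homology is non-zero and lies in non-negative degrees has no exact, non-orientable endocobordism. Theorem~\ref{thm:criteria} is proved in Section~\ref{sec:examples}, along with a test that can be applied directly to the differential. The test settles the question above:

\begin{thm}\label{thm:examples}
The knots $\leg_{161}$ and $\leg_{132}$ are parity-split. Neither has an exact, non-orientable Lagrangian endocobordism.
\end{thm}

It also gives new cases of \cite[Question 6.1]{CT}, which concerns maximal $tb$ knots for which the Kauffman bound is not sharp:

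\begin{cor}\label{cor:infinite}
Infinitely many knot types have a maximal $tb$ representative with no finite-dimensional representation and no exact, non-orientable Lagrangian endocobordism. The Kauffman bound is not sharp for these knot types.
\end{cor}

Theorem~\ref{thm:main} and the theorem of \cite{CDGG} cover different classes of knots, and together they still do not give a classification; see Section~\ref{sec:questions}.

The proof builds on several earlier ideas. Li, \cite{Li1,Li2}, showed that sheaves extend across an exact cobordism and restrict fully faithfully to its positive end. Over a field he assumes that the Maslov class vanishes, which excludes non-orientable surfaces, so we prove the two statements we need directly. For this we use Guillermou's doubling method, \cite{Gu}, building the double one handle at a time in the spirit of Courte and Ekholm, \cite{CE}. In rank one, the link between parity and orientability appears in work on oriented rulings by Leverson, \cite{Le}, and by Chen, Crider-Phillips, Reinoso, Sabloff, and Yao, \cite{CCRSY}.

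\section{Background}

We collect here what is needed about cobordisms, contact homology, and sheaves. Throughout, $\kk=\mathbb Z/2$ and complexes are graded homologically.

\subsection{Lagrangian Cobordisms and Their Legendrian Lifts}

Put $s=e^t$. A Lagrangian cobordism $L$ is {\bf exact} if $s\alpha|_L=df$ with $f$ constant on each end. We take $f=0$ on the negative end and write $f=c$ on the positive end. Attaching the exact cylinders induced by Legendrian isotopies lets us choose the fronts of $\leg_\pm$ freely.

Let $B=\rr_x\times(0,\infty)_s$. The {\bf Legendrian lift} $\tL\subset J^1(B)$ is given by
\[
w=sz-f,\qquad p_x=sy,\qquad p_s=z,
\]
and its front lies in $B\times\rr_w$. Choose $0<2a<b$ so that $L$ is cylindrical for $s<2a$ and for $s>b$. After a small compactly supported perturbation, the front of $\tL$ is generic. For a function $\rho(s)$, let $T_\rho$ denote the map $(x,s,w)\mapsto(x,s,w+\rho(s))$, as well as its actions on $J^1(B)$ and on sheaves.

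\begin{lem}\label{lem:disjoint}
Suppose $\rho(s_0)>0$, and either $\rho'(s_0)=0$, or $s_0>b$ and $\rho'(s_0)\le0$. Then $\tL$ and $T_\rho\tL$ are disjoint over $s=s_0$.
\end{lem}

\begin{proof}
If $\rho'(s_0)=0$, a common point would give a double point of $L$. If $s_0>b$, it would give points of $\leg_+$ at heights $z,z'$ with $s_0(z-z')=\rho(s_0)>0$ and $z-z'=\rho'(s_0)\le0$.
\end{proof}

\subsection{The Chekanov--Eliashberg Algebra of a Plat}\label{ssec:dga}

Every Legendrian knot has a {\bf plat} front: a positive braid, with strands numbered from the top, closed at both ends by cusps that join strands $2j-1$ and $2j$. Mark one right cusp. The DGA $\A(\leg)$ is the $\kk$-algebra freely generated by the crossings, the right cusps, and a non-central invertible cycle, denoted from now on by $t$. It is $\mathbb Z$-graded by a Maslov potential, and $|t|=\pm2r(\leg)$ is even. Its homology is $LCH_*(\leg)$.

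The disk count that defines $\partial$, \cite{Ch,Ng}, can be organized as follows; compare \cite{NRSSZ}. Start at the left with the matrix $D=(d_{ij})$ whose only non-zero entries are $d_{2j-1,2j}=1$. At a crossing $q$ of strands $k$ and $k+1$, set $\partial q=d_{k,k+1}$ and replace $D$ by the strictly upper triangular matrix
\begin{equation}\label{eq:D}
D'=P_q^{-1}(DP_q+\partial P_q).
\end{equation}
Here $P_q$ is the identity matrix except for the block $\left(\begin{smallmatrix}q&1\\1&0\end{smallmatrix}\right)$ in positions $k,k+1$. At every stage $\partial D=D^2$. The $j$th right cusp has differential $1+d_{2j-1,2j}$, with $t$ in place of $1$ at the marked cusp.

A {\bf graded representation} $(V,\ep)$ is a DG $\A(\leg)$-module $V$ with zero differential and action $\ep$. The finite-dimensional representations in the Introduction are non-zero and need not be graded.

\subsection{Sheaves on Legendrian Submanifolds}

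By a sheaf we mean an object of the unbounded derived category of sheaves of $\kk$-vector spaces, with no condition on ranks. The microlocal theory of \cite{KS} is available in this setting, \cite{RoS}. We regard $J^1(B)$ as the set of rays of covectors $\tau(dw-p_x\,dx-p_s\,ds)$, $\tau>0$, and similarly for $\rr^3=J^1(\rr)$. A {\bf sheaf on a Legendrian} is a sheaf on the front space whose singular support $\ms$, away from the zero section, lies in that Legendrian. We require compact support for knots, and support proper over the $s$-axis for surfaces. We use three standard facts.

\smallskip\noindent
(F1) \emph{Local structure}, \cite[Sections 3--5]{STZ}. A sheaf on a generic front is locally constant off the front, and across a strand there is a map from the stalk above to the stalk below. At a crossing, the singular support condition says that the four maps form a homotopy pushout square. At a cusp, it says that the two maps compose to an isomorphism. The {\bf microstalk} at a smooth point is the homology of the cone of the map across the strand. Microstalks are therefore transported along the Legendrian, naturally in the sheaf. Transport preserves degree at crossings and changes it by $\pm1$ at cusps. The same holds along generic paths in a surface. A Legendrian isotopy of knots gives an equivalence of sheaf categories that respects microstalks up to shift.

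\smallskip\noindent
(F2) \emph{Invariance}, \cite{GKS}. A compactly supported contact isotopy acts on sheaves by equivalences and moves singular supports accordingly. It changes nothing outside the front projection of its support.

\smallskip\noindent
(F3) \emph{Translation}, \cite{GS}. If $\ms(G)\subset\{\tau\geq0\}$, there are natural maps $T_\rho G\to T_{\rho'}G$ for $\rho\le\rho'$, compatible with composition and defined in families. The sections of $G$ over $U\times(w_0,w_1)$ agree with those over $U\times(-\infty,w_1)$, and on these $G\to T_\epsilon G$ is restriction to $U\times(-\infty,w_1-\epsilon)$. In particular, $G\cong\operatorname{holim}_{\epsilon\to0^+}T_\epsilon G$.

\begin{defn}\label{def:split}
A {\bf parity operator} for a sheaf $F$ on a Legendrian knot is an endomorphism of $F$ that acts on the microstalk at some point as the identity in even degrees and as zero in odd degrees. The knot is {\bf parity-split} if every sheaf on it has a parity operator.
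\end{defn}

By (F1), if $e$ is a parity operator, then at any other point either $e$ or $1-e$ acts in this way. Likewise, being parity-split does not depend on the front.

\section{Constructions of Sheaves}

We first pass between modules and sheaves on a knot, and then extend sheaves across a cobordism.

\subsection{Sheaves on Plats}

The following is an arbitrary-rank form of part of the correspondence in \cite{NRSSZ}.

\begin{prop}\label{prop:plat}
For a plat $\leg$, there is an additive functor $\F$ from DG $\A(\leg)$-modules to sheaves on $\leg$ that takes quasi-isomorphisms to isomorphisms. The microstalk of $\F(M)$ is naturally a shift of $H_*(M)$. Every sheaf on $\leg$ is isomorphic to $\F(V,\ep)$ for some graded representation $(V,\ep)$.
\end{prop}

\begin{proof}
Between consecutive crossings, let $C$ be the sum of one copy of $M$ for each strand, shifted by the Maslov potential, with differential $d_M+D$. The top $i$ strands span a subcomplex $C_i$. By \eqref{eq:D}, $P_q$ identifies the complexes on the two sides of a crossing $q$. The two flags then differ only in the $k$th term, and
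\[
C_{k+1}/C_{k-1}=C_k/C_{k-1}\oplus C_k'/C_{k-1}.
\]
Over the braid, let $\F(M)$ be the subsheaf of the constant sheaf $C$ whose stalk is $C_i$ at points lying strictly below exactly $i$ strands. The splitting above is the crossing condition of (F1). At both ends of the braid every $C_{2j}$ is acyclic. There the sheaf is a sum of constant complexes on the half-open bands between strands $2j-1$ and $2j$, so it extends uniquely over the cusps. This functor has the stated properties.

Conversely, let $F$ be a sheaf on $\leg$. Near the left cusps, $F$ is a sum of constant complexes on bands. It is therefore given by a filtered complex $C=\bigoplus V_i$ whose graded pieces $V_i$ have zero differential and whose differential is the initial matrix $D$.

Suppose $F$ has been described by such a complex up to a crossing $q$. By (F1), its extension past $q$ is determined by a homotopy section of
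\[
C_{k+1}/C_{k-1}\to C_{k+1}/C_k=V_{k+1}.
\]
Such a section is a chain map $v\mapsto(\ep(q)v,v)$ for some linear map $\ep(q):V_{k+1}\to V_k$, and its existence forces $d_{k,k+1}=0$. The flag to the right of $q$ is then obtained from the change of basis $P_{\ep(q)}$. Continue to the right end, where the $C_{2j}$ are acyclic and so the $d_{2j-1,2j}$ are invertible.

The left cusps and the unmarked right cusps now identify all the $V_i$ with shifts of a single space $V$. Let $\ep(t)$ be the isomorphism at the marked cusp, and let the right cusp generators act by zero. Then $\ep\circ\partial=0$ and $F\cong\F(V,\ep)$.
\end{proof}

\begin{cor}\label{cor:nonzero}
There is a non-zero sheaf on $\leg$ if and only if $LCH_*(\leg)\neq0$.
\end{cor}

\begin{proof}
The sheaf $\F(\A(\leg))$ has microstalk $LCH_*(\leg)$. Conversely, if there is a non-zero graded representation, then $1$ is not a boundary.
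\end{proof}

\subsection{Sheaves on Cobordisms}

The strategy is to build a sheaf on two nearby copies of $\tL$ and then to move one copy far away. Attaching a handle requires matching two microstalks whose degrees may be shifted. Since we allow unbounded complexes of infinite rank, this can always be done.

\begin{prop}\label{prop:extend}
Let $L$ be a connected, exact Lagrangian cobordism between Legendrian knots, orientable or not. If there is a non-zero sheaf on $\leg_-$, then there is a non-zero sheaf on $\tL$.
\end{prop}

\begin{proof}
\emph{Step 1: choices.} Since $L$ is connected and has a positive end, it is obtained from $L\cap\{s\le a\}$ by attaching $1$-handles and a collar. On the core of the $i$th handle, choose a point near which the front is a single smooth sheet. Choose a small closed box $Q_i$ around it, in $\{s>a\}$, that meets the front only in the graph of a function $h_i$ over a disk $U_i$. We also view $U_i$ as a subset of $L$.

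A Weinstein neighborhood of $L$ identifies a neighborhood of any compact part of $\tL$ with a neighborhood of the zero section in $J^1(L)$, preserving contact forms. For a small function $\phi$ on $L$, let $\tL(\phi)$ be the Legendrian that corresponds to its $1$-jet. Where $\phi$ is constant, $\tL(\phi)$ is a $w$-translate of $\tL$, and we use this to define it near the ends. Over $s\le a$, choose the chart induced by a standard neighborhood of $\leg_-$; then $\tL(\phi)=T_\phi\tL$ there if $\phi$ depends only on $s$. Over $U_i$, choose the chart in which $\tL(\phi)$ has front $w=h_i+\phi$.

Choose smooth functions $\phi_0,\dots,\phi_4\geq0$ on $L$, all equal to $1$ for $s\le a/2$ and to $0$ for large $s$, as follows.
\begin{itemize}
\item $\phi_0$ depends only on $s$ and is positive exactly for $s<a$.
\item $\phi_1$ is obtained from $\phi_0$ by an isotopy of $L$ that pushes a finger along each core from each of its ends. The set $\{\phi_1>0\}$ meets $U_i$ in two half-disks with disjoint closures.
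\item $\phi_2$ is obtained by adding bump functions, supported in the interiors of the $U_i$, that join each pair of half-disks into a band.
\item $\phi_3$ is obtained from $\phi_2$ by an isotopy of $L$ and is positive for $s\le b+3$. This is possible because $\{\phi_2>0\}$ contains the collar and the cores.
\item $\phi_4$ is the product of $\phi_3$ and a positive function, and $\phi_4=1$ for $s\le b+3$.
\end{itemize}
Isotopies of $L$, and multiplication by positive functions, induce contact isotopies of $J^1(L)$ that are linear on the fibers. Cut these off outside a thin neighborhood of $\tL$ whose front projection does not cover any $Q_i$. For small $\epsilon>0$, we get compactly supported contact isotopies of $J^1(B)$ that preserve $\tL$ and take $\tL(\epsilon\phi_0)$ to $\tL(\epsilon\phi_1)$, and $\tL(\epsilon\phi_2)$ to $\tL(\epsilon\phi_4)$.

\emph{Step 2: doubling.} Pull back the given sheaf by $(x,s,w)\mapsto(x,w/s)$ to get a sheaf $\widehat F$ over $s<2a$. The sheaf
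\[
G_0=\Cone(\widehat F\to T_{\epsilon\phi_0}\widehat F)
\]
vanishes for $s\geq a$, and we extend it by zero. Apply (F2) to the first isotopy to get a sheaf $G_1$. Its singular support lies in the part of $\tL\cup\tL(\epsilon\phi_1)$ over the closure of $\{\phi_1>0\}$, and it contains the part of $\tL$ where $\phi_1>0$.

The sheaf $G_1$ vanishes at a point of $Q_i$ untouched by the isotopy. Hence it vanishes on the complement in $Q_i$ of the two closed fingers, since this complement is connected. It also vanishes on the rims of the fingers, where $\phi_1=0$: its restriction to a vertical line through a rim is supported at one point and has singular support in $\{\tau\geq0\}$. Thus $G_1|_{Q_i}$ is the sum of constant sheaves, with non-zero stalks $V_i'$ and $V_i''$, on the two components of $\{h_i\le w<h_i+\epsilon\phi_1\}$.

Replace $G_1$ by the direct sum of $\kappa$ copies of each of its shifts, for a sufficiently large infinite cardinal $\kappa$. Then $V_i'$ and $V_i''$ both have dimension $\kappa$ in every degree, so they are isomorphic. Using an isomorphism, replace $G_1$ inside $Q_i$ by the constant sheaf $V_i'$ on $\{h_i\le w<h_i+\epsilon\phi_2\}$; the two sheaves agree near $\partial Q_i$. We obtain a sheaf on $\tL\cup\tL(\epsilon\phi_2)$. Apply (F2) to the second isotopy and restrict to $s<b+2$. The result is a sheaf on $\tL\cup T_\epsilon\tL$.

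\emph{Step 3: separating the copies.} Choose $\eta>0$ so small that $2\eta<a/4$ and the front of $\tL$ lies in $|w|<\epsilon/2$ over $s\le2\eta$. Let $\chi(s)\geq0$ vanish for $s\le\eta$, equal $1$ on $[2\eta,b+1]$, and then decrease to $0$ before $s=b+3/2$. For $u\ge0$, the Legendrians $T_{\epsilon+u\chi}\tL$ are disjoint from $\tL$. Indeed, over $s\le2\eta$ their fronts are disjoint, and elsewhere Lemma~\ref{lem:disjoint} applies. By isotopy extension and (F2), we get a sheaf on $\tL\cup T_{\epsilon+u\chi}\tL$.

For large $u$, the graph $w=(\epsilon+u\chi)/2$ separates the two fronts over $s<b+1$. The sheaf vanishes along this graph because it vanishes for large $|x|$. Let $G$ be the summand below the graph. For small $s$ it is a sum of shifts of $\widehat F$, so it is non-zero. For $s>b$ it is pulled back from a sheaf on $\leg_+$ by
\begin{equation}\label{eq:end}
(x,s,w)\mapsto(x,(w+c)/s),
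\end{equation}
by \cite[Proposition 5.4.5]{KS}. It therefore extends to all $s$.
\end{proof}

\section{Obstructions from Parity}\label{sec:obstruct}

To prove Theorem~\ref{thm:cob}, we will carry a parity operator from the positive end around an orientation-reversing loop. The first task is to extend the operator into the cobordism. Consider the following subsets of $B\times\rr$:
\[
X=\{s<b+3\},\quad X_1=\{b<s<b+3\},\quad X_2=\{b+2<s<b+3\}.
\]

\begin{prop}\label{prop:full}
For any sheaf $G$ on $\tL$, the restriction $\End(G|_X)\to\End(G|_{X_1})$ is bijective.
\end{prop}

\begin{proof}
Call $\rho(s)$ \emph{admissible} if it is positive and non-increasing, is constant on $(0,b+1]$, and on $[b+2,\infty)$ is a constant less than the length of every Reeb chord of $\leg_+$. We claim that for admissible $\rho_0\le\rho_1$ and for $Y=X$ or $X_2$, the natural map
\begin{equation}\label{eq:cont}
\RHom_Y(G,T_{\rho_0}G)\to\RHom_Y(G,T_{\rho_1}G)
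\end{equation}
is an isomorphism.

Join $\rho_0$ to $\rho_1$ by a monotone family $\rho_u$, $u\in\rr$, of convex combinations; these are admissible. Let $\mathcal G$ be the sheaf on $B\times\rr\times\rr_u$ whose slices are the $T_{\rho_u}G$, and let $\mathcal G_0$ be the constant family $G$. By Lemma~\ref{lem:disjoint}, their singular supports meet only in the zero section. So $\mathcal H=R\mathcal Hom(\mathcal G_0,\mathcal G)$ satisfies
\[
\ms(\mathcal H)\subset\ms(\mathcal G)-\ms(\mathcal G_0),
\]
by \cite[Proposition 5.4.14]{KS}. The slices $\{u=\mathrm{const}\}$ are non-characteristic for $\mathcal G$ and $\mathcal H$, so $\mathcal H$ restricts on them to $R\mathcal Hom(G,T_{\rho_u}G)$.

Let $K$ be the direct image of $\mathcal H$ on the $(s,u)$-plane; the projection is proper on the support. By \cite[Proposition 5.4.4]{KS}, a non-zero covector in $\ms(K)$ comes from points of $\tL$ and $T_{\rho_u}\tL$ with the same $x,s,w,p_x$. Its $ds$-component is a non-zero multiple of the difference of their $p_s$-coordinates, and so is non-zero by Lemma~\ref{lem:disjoint}. For $s>b+2$ there are no such pairs, since one would give a Reeb chord of $\leg_+$ of length $\rho_u(s)/s$. Thus $K$ is locally constant for $s>b+2$. Also $K$ vanishes for small $s$, where the supports of $G$ and $T_{\rho_u}G$ are disjoint.

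It follows that the cut-off $K_{\{s\le b+3\}}$ has proper support over the $u$-axis and has no non-zero multiple of $du$ in its singular support. Its direct image is therefore locally constant, with stalks $\RHom_X(G,T_{\rho_u}G)$. The corresponding statement for $X_2$ holds because $K$ is locally constant there. The maps in (F3) define a morphism from the constant family $T_{\rho_0}G$ to $\mathcal G$, which is the identity where $\rho_u=\rho_0$. This proves the claim.

Small positive constants are admissible. Taking the limit in (F3) and using \eqref{eq:cont}, we find that
\begin{equation}\label{eq:limit}
\End(G|_Y)\to\Hom_Y(G,T_\rho G)
\end{equation}
is bijective for $Y=X,X_2$ and every admissible $\rho$. Choose $\rho$ so large on $(0,b+1]$ that $G$ and $T_\rho G$ have disjoint supports there. Then $\Hom_X(G,T_\rho G)=\Hom_{X_1}(G,T_\rho G)$. Consider
\[
\End(G|_X)\xrightarrow{i}\End(G|_{X_1})\xrightarrow{j}\Hom_{X_1}(G,T_\rho G)\xrightarrow{l}\Hom_{X_2}(G,T_\rho G).
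\]
By \eqref{eq:limit} for $X$, the map $j\circ i$ is bijective. Since $G$ is a pullback by \eqref{eq:end} for $s>b$, we have $\End(G|_{X_1})=\End(G|_{X_2})$. So by \eqref{eq:limit} for $X_2$, the map $l\circ j$ is bijective. Hence $j$ is bijective, and then so is $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cob}]
By Corollary~\ref{cor:nonzero} and Proposition~\ref{prop:extend}, there is a non-zero sheaf $G$ on $\tL$. Since $L$ is connected, all its microstalks are non-zero. Over $X_1$, the sheaf $G$ is pulled back from a sheaf on $\leg_+$, which has a parity operator. By Proposition~\ref{prop:full}, this operator extends to an endomorphism $e$ of $G|_X$. At some point $p$ of the positive end, $e$ projects the microstalk $V$ onto its even part.

Suppose that $L$ is non-orientable, and choose a generic orientation-reversing loop in $L\cap\{s<b+3\}$ based at $p$. The cusp edges of the front are the folds of the projection from $L$ to the orientable surface $B$, so the loop crosses them an odd number of times. By (F1), transport around the loop is an automorphism of $V$ of odd degree that commutes with $e$. But an automorphism of odd degree interchanges the image and the kernel of $e$. Thus $V=0$, a contradiction.
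\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A disconnected exact endocobordism either has a closed component or consists of a filling and a cap for $\leg$, which can be glued together. In both cases we get a closed exact Lagrangian in $\rr\times\rr^3\cong\rr^4$, contradicting Gromov's theorem, \cite{Gr}. So every exact endocobordism is connected, and Theorem~\ref{thm:cob} applies.
\end{proof}

\section{Examples of Parity-Split Knots}\label{sec:examples}

By Proposition~\ref{prop:plat}, a plat is parity-split as soon as each of its graded representations is quasi-isomorphic to the sum of a module with even homology and a module with odd homology. We verify this first from the homology of $\A(\leg)$ and then from its differential.

\subsection{Criteria from Contact Homology}

Write $\A=\A(\leg)$, $H=LCH_*(\leg)$, and $\A^e=\A\otimes\A^{op}$. Case (1) of Theorem~\ref{thm:criteria}, and nothing else in this paper, uses the following duality. It is the relative Calabi--Yau theorem of Kuo and Li, translated to $\A$ through \cite{GPS,AE}.

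\begin{lem}[Duality, {\cite[Theorems 1.1 and 1.7, Remark 1.5]{KL}}]\label{lem:duality}
If $r(\leg)=0$, there is an exact triangle of bimodules
\[
\RHom_{\A^e}(\A,\A^e)[1]\to\A\otimes^{L}_{\kk[t^{\pm1}]}\A\to\A,
\]
where the second map is multiplication and $[1]$ raises degrees by one.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:criteria}]
We begin with (2). For a DG module $M$, the even part $N$ of $H_*(M)$ is an $H$-submodule. Choose a resolution $0\to P_1\to P_0\to N\to0$ with $P_0$ free on even generators. Then $P_1$ is even and projective. After adding a large free module to both terms, $P_1$ is also free on even generators. Lift $P_1\to P_0$ to a map of free DG modules. Its cone has homology $N$ and maps to $M$, inducing the inclusion of $N$. Doing the same for the odd part splits $M$.

Next we reduce (1) to (2). Call a complex \emph{connective} if its homology vanishes in negative degrees. The kernel $\Omega$ of the multiplication $\A\otimes\A\to\A$ is a connective bimodule, and it is perfect since $\A$ has finitely many generators. In Lemma~\ref{lem:duality}, the middle term is connective and surjects onto $H$ in homology, so the first term is connective. Hence so is the dual
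\[
\Omega^\vee=\Cone\big(\RHom_{\A^e}(\A,\A^e)\to\A^e\big).
\]
Choose a map to $\Omega$ from a free bimodule on degree $0$ generators that is surjective on $H_0$. Its fiber $N$ is connective, so
\[
\Hom(\Omega,N[1])=H_{-1}(\Omega^\vee\otimes^L_{\A^e}N)=0,
\]
and the map splits. Thus $H_*(\Omega)=\ker(H\otimes H\to H)$ is a projective bimodule generated in degree $0$. Tensoring $0\to H_*(\Omega)\to H\otimes H\to H\to0$ with a graded $H$-module gives a projective resolution of length one.

If $i>0$ were minimal with $H_i\neq0$, the projection $H\to H_i$ would be a non-zero derivation. It would induce a non-zero bimodule map $H_*(\Omega)\to H_i$ that vanishes in degree $0$, which is impossible. So $H=H_0$, and (2) applies. (For rainbow closures, vanishing of the higher homology is proved in \cite{CS}.)

For (3), place two fronts side by side and replace a facing pair of outermost cusps by two parallel strands. On this neck, a sheaf $F$ on the sum is a constant complex $V$ on a half-open band. Cutting the neck and closing it with cusps gives a sheaf on each summand. Choose parity operators for these that both project $H_*(V)$ onto its even part. An endomorphism over the neck is determined by its action on $H_*(V)$, so the two operators agree there. By Mayer--Vietoris they glue to a parity operator for $F$.
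\end{proof}

\subsection{A Criterion from the Differential}

Graded representations $\ep,\ep'$ on $V$ are {\bf homotopic} if $\ep+\ep'=\theta\circ\partial$ for a degree $1$ map $\theta:\A\to\End(V)$ satisfying $\theta(xy)=\theta(x)\ep'(y)+\ep(x)\theta(y)$. Homotopic representations are quasi-isomorphic. Indeed, the formulas
\[
d(v,v',h)=(0,0,v+v'),\qquad x(v,v',h)=(\ep(x)v,\ \ep'(x)v',\ \ep(x)h+\theta(x)v')
\]
define a DG module whose first two projections are quasi-isomorphisms.

Order the generators from left to right. If $\partial x_j=x_i+v$, where $v$ involves only generators before $x_i$, we can {\bf cancel} the pair $(x_j,x_i)$. That is, $\A$ is isomorphic to the free product of $\A/(x_j,\partial x_j)$ with a free algebra $\kk\langle y,\partial y\rangle$; see \cite{Ch} and \cite[Theorem 2.1]{RuS}. Taking $\theta(\partial y)=\ep(y)$ shows that every graded representation is homotopic to one that factors through the quotient.

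For an odd generator $x$, let $R_x$ be the sum of the words in $\partial x$ that contain no odd letter. Let $\mathcal E$ be the subalgebra generated by $t^{\pm1}$ and the even generators, and let $\mathcal C$ be its quotient by all the $R_x$.

\begin{prop}\label{prop:test}
Suppose that, after cancellations, there is a set $O$ of odd generators with the following properties.
\begin{enumerate}
\item Every graded representation vanishes on $O$, and $R_x=0$ for $x\in O$.
\item In the differential of any generator, each word that contains an odd letter contains a letter of $O$.
\item The odd generators outside $O$ can be ordered so that the following holds. For each of them, $x$, and each element $n$ of any $\mathcal C$-bimodule $N$, some derivation $\delta:\mathcal E\to N$ has $\delta R_x=n$ and $\delta R_{x'}=0$ for all earlier $x'$.
\end{enumerate}
Then $\leg$ is parity-split.
\end{prop}

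\begin{proof}
Given $(V,\ep)$, let $\ep'$ agree with $\ep$ on $\mathcal E$ and vanish on the odd generators. By (1) and (2), $\ep(R_x)=0$ for all odd $x$, and $\ep'$ is a graded representation. So $\End(V)$ is a $\mathcal C$-bimodule. Solving the triangular system in (3) gives a derivation $\delta$ with $\delta R_x=\ep(x)$ for every odd $x$. We may replace $\delta$ by its component of degree $1$.

Let $\theta$ equal $\delta$ on $\mathcal E$ and vanish on the odd generators. It vanishes on every word containing a letter of $O$. So $\theta\partial x=\ep(x)$ for odd generators, and $\theta\partial x=0$ for even ones. Thus $\ep$ is homotopic to $\ep'$, and $\ep'$ preserves the even and odd parts of $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Both knots have non-zero contact homology even after setting $t=1$, by \cite[Theorem 1]{SV} and \cite[Section 2.2]{Si}. By Theorem~\ref{thm:main}, it remains to check the hypotheses of Proposition~\ref{prop:test}. In the tables below, $\delta$ vanishes on every generator not listed.

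\emph{The knot $\leg_{161}$.} We use the plat and the differential of \cite[Appendix A]{SV}, and we mark the cusp $x_{38}$. Cancel the pairs with indices
\[
(2,1),\,(6,3),\,(5,4),\,(8,7),\,(10,9),\,(15,14),\,(17,16),\,(22,21),\,(24,23),\,(26,25).
\]
This sets these twenty generators to zero. Put
\begin{gather*}
Y=x_{11}+x_{31}x_{13},\qquad P=x_{19}+x_{12}x_{31},\qquad Z=x_{33}+x_{34}x_{27},\\
W=x_{12}+x_{19}x_{18},\qquad v=1+x_{29}x_{30},
\end{gather*}
and use $Y,P,Z$ as free generators in place of $x_{11},x_{19},x_{33}$. Twelve of the remaining generators are cycles. The other eight are:
\[
\begin{array}{c|l|l}
x&\partial x=R_x&\delta\\\hline
x_{37}&1+Yv&\delta Y=n,\ \ \delta x_{29}=vnx_{29}\\
x_{32}&Yx_{28}&\delta x_{28}=vn\\
x_{36}&1+x_{13}x_{28}&\delta x_{13}=nx_{13}\\
x_{20}&1+x_{12}Y+Px_{13}&\delta x_{12}=nx_{12},\ \ \delta P=nP\\
x_{39}&1+x_{27}W&\delta x_{27}=nx_{27}\\
x_{35}&ZW&\delta Z=nx_{27}\\
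x_{40}&1+Zx_{19}&\delta Z=nZ\\
x_{38}&t+(1+x_{30}x_{29})x_{33}+x_{30}x_{28}x_{27}&\delta t=n
\end{array}
\]
Each differential is homogeneous and $t$ is even. This shows successively that
\[
x_{33},\ x_{19},\ x_{13},\ x_{28},\ x_{11},\ x_{31},\ x_{12},\ x_{18},\ x_{27},\ x_{34},\ x_{30},\ x_{29}
\]
are even, so the eight generators in the table are odd. Conditions (1) and (2) hold with $O=\emptyset$.

In each row, the relations of $\mathcal C$ give $\delta R_x=n$. In the first row, for example, $\delta(Yv)=nv+Yv\,nx_{29}x_{30}=n$. The generators on which $\delta$ is non-zero do not occur in earlier rows, except in the row of $x_{40}$, where $\delta(ZW)=nZW=0$. So (3) holds.

\emph{The knot $\leg_{132}$.} We use the plat and the differential of \cite[Appendix B]{Si}, and we mark the cusp $x_{25}$. Cancel $(x_3,x_1)$, $(x_8,x_6)$, and $(x_{10},x_9)$, and put
\[
u=1+x_5x_2,\qquad v=1+x_2x_4,\qquad g=x_2+vx_{17}+x_{14}x_{13}+x_{16}u.
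\]
The non-zero differentials are
\begin{gather*}
\partial x_{13}=x_{11}u,\quad\partial x_{14}=vx_{12},\quad\partial x_{15}=x_{12}x_{11},\quad\partial x_{20}=x_{18}x_{12},\\
\partial x_{16}=x_{14}x_{11}+vx_{15},\quad\partial x_{17}=x_{12}x_{13}+x_{15}u,
\end{gather*}
and those in the following table:
\[
\begin{array}{c|l|l|l}
x&\partial x&R_x&\delta\\\hline
x_7&x_4+x_5v&x_4+x_5v&\delta x_5=nx_{13}t^{-1}\\
x_{22}&ux_{18}&ux_{18}&\delta x_{18}=x_{20}n\\
x_{24}&1+ux_{20}+x_{22}x_{12}&1+ux_{20}&\delta x_{20}=x_{20}n\\
x_{23}&1+x_{13}x_{18}+x_{11}x_{22}&1+x_{13}x_{18}&\delta x_{13}=nx_{13}\\
x_{19}&v+gx_{18}&v+gx_{18}&\delta x_{14}=n\\
x_{21}&x_{14}+gx_{20}+x_{19}x_{12}&x_{14}+gx_{20}&\delta x_{16}=n\\
x_{25}&t+g&t+g&\delta t=n
\end{array}
\]
By homogeneity, the odd generators are those in the first column and those in $O=\{x_{11},x_{12},x_{15}\}$. Condition (2) can be read off from the formulas.

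As Sivek observed, $x_{12}=\partial(x_{12}x_{23}+x_{15}x_{22}+x_{17}x_{18})$. So in any representation $x_{12}=0$ and $ux_{20}=1$. Then $x_{11}u=x_{15}u=0$ gives $x_{11}=x_{15}=0$, which proves (1).

In $\mathcal C$ we have $x_{13}t^{-1}v=x_{13}x_{18}=1$ and $ux_{20}=1$, so $\delta R_x=n$ in each row. The generator on which $\delta$ is non-zero does not occur in earlier rows, except in the row of $x_{21}$, where $\delta(v+gx_{18})=nux_{18}=0$. So (3) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:infinite}]
Take connected sums of $m\geq1$ copies of $\leg_{132}$, joined at cusps. They have distinct knot types by uniqueness of prime decompositions, and they have maximal $tb$ by \cite{EH}. They are parity-split by Theorems~\ref{thm:criteria}(3) and~\ref{thm:examples}. After passing to large sums of shifts, non-zero sheaves on the summands have isomorphic microstalks and can be glued along the necks. By Corollary~\ref{cor:nonzero} the sums have non-zero contact homology, so Theorem~\ref{thm:main} applies.

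For $m>1$, the sum has a plat that begins with the braid of $\leg_{132}$ on the top six strands and whose later crossings avoid the top four. Mark a cusp other than the top two. By \eqref{eq:D}, the differentials of $x_1,\dots,x_{24}$ are unchanged. The relations $ux_{20}=1$, $ux_{18}=0$, and $x_{13}x_{18}=1$ then make $u$ surjective and not injective in any non-zero representation, graded or not. So there is no finite-dimensional representation. In particular there is no augmentation, and the Kauffman bound is not sharp, \cite[Proposition 3.2]{Si}.
\end{proof}

\section{Further Questions}\label{sec:questions}

Two kinds of non-stabilized knots remain out of reach.

The first kind has non-zero contact homology. Let $\leg$ be the connected sum of $\leg_{132}$ and a maximal $tb$ left-handed trefoil. The trefoil has an exact, non-orientable filling, \cite{CT}, so $\leg$ is the positive end of a connected, exact, non-orientable cobordism with negative end $\leg_{132}$. Proposition~\ref{prop:extend} gives $LCH_*(\leg)\neq0$, and Theorem~\ref{thm:cob} shows that $\leg$ is not parity-split. As in the last proof, $\leg$ has no finite-dimensional representation.

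\begin{ques}
Does $LCH_*(\leg)\neq0$ by itself rule out exact, non-orientable endocobordisms? What happens for this connected sum?
\end{ques}

The second kind has no non-zero sheaves at all. Sivek's other maximal $tb$ representative of $m(10_{132})$ has vanishing contact homology, \cite{Si}.

\begin{ques}
Is there an exact, non-orientable endocobordism for this knot, or for any knot that is not stabilized?
\end{ques}

\begin{thebibliography}{99}

\bibitem{AE} J. Asplund and T. Ekholm, \emph{Chekanov--Eliashberg dg-algebras for singular Legendrians}, J. Symplectic Geom. \textbf{20} (2022).

\bibitem{CT} O. Capovilla-Searle and L. Traynor, \emph{Nonorientable Lagrangian cobordisms between Legendrian knots}, Pacific J. Math. \textbf{285} (2016), 319--343. Questions are numbered as in arXiv:1508.02609.

\bibitem{CS} R. Casals and A. Simons, \emph{Vanishing of higher Legendrian homology for rainbow closures}, arXiv:2608.24844.

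\bibitem{CDGG} B. Chantraine, G. Dimitroglou Rizell, P. Ghiggini, and R. Golovko, \emph{Floer theory for Lagrangian cobordisms}, J. Differential Geom. \textbf{114} (2020).

\bibitem{Ch} Yu. Chekanov, \emph{Differential algebra of Legendrian links}, Invent. Math. \textbf{150} (2002).

\bibitem{CCRSY} L. Chen, G. Crider-Phillips, B. Reinoso, J. Sabloff, and L. Yao, \emph{Non-orientable Lagrangian fillings of Legendrian knots}, Math. Proc. Cambridge Philos. Soc. \textbf{176} (2024).

\bibitem{CE} S. Courte and T. Ekholm, \emph{Lagrangian fillings and complicated Legendrian unknots}, Proceedings of the G\"okova Geometry-Topology Conference 2017.

\bibitem{EH} J. Etnyre and K. Honda, \emph{On connected sums and Legendrian knots}, Adv. Math. \textbf{179} (2003).

\bibitem{GPS} S. Ganatra, J. Pardon, and V. Shende, \emph{Microlocal Morse theory of wrapped Fukaya categories}, Ann. of Math. \textbf{199} (2024).

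\bibitem{Gr} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985).

\bibitem{Gu} S. Guillermou, \emph{Sheaves and symplectic geometry of cotangent bundles}, Ast\'erisque \textbf{440} (2023).

\bibitem{GKS} S. Guillermou, M. Kashiwara, and P. Schapira, \emph{Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems}, Duke Math. J. \textbf{161} (2012).

\bibitem{GS} S. Guillermou and P. Schapira, \emph{Microlocal theory of sheaves and Tamarkin's non displaceability theorem}, in Homological Mirror Symmetry and Tropical Geometry, Springer, 2014.

\bibitem{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.

\bibitem{KL} C. Kuo and W. Li, \emph{Relative Calabi--Yau structure on microlocalization}, arXiv:2408.04085.

\bibitem{Le} C. Leverson, \emph{Augmentations and rulings of Legendrian knots}, J. Symplectic Geom. \textbf{14} (2016).

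\bibitem{Li1} W. Li, \emph{Lagrangian cobordism functor in microlocal sheaf theory I}, arXiv:2108.10914.

\bibitem{Li2} W. Li, \emph{Lagrangian cobordism functor in microlocal sheaf theory II}, arXiv:2308.05089.

\bibitem{Ng} L. Ng, \emph{Computable Legendrian invariants}, Topology \textbf{42} (2003).

\bibitem{NRSSZ} L. Ng, D. Rutherford, V. Shende, S. Sivek, and E. Zaslow, \emph{Augmentations are sheaves}, Geom. Topol. \textbf{24} (2020).

\bibitem{RoS} M. Robalo and P. Schapira, \emph{A lemma for microlocal sheaf theory in the $\infty$-categorical setting}, Publ. Res. Inst. Math. Sci. \textbf{54} (2018).

\bibitem{RuS} D. Rutherford and M. Sullivan, \emph{Cellular Legendrian contact homology for surfaces, part I}, Adv. Math. \textbf{374} (2020).

\bibitem{STZ} V. Shende, D. Treumann, and E. Zaslow, \emph{Legendrian knots and constructible sheaves}, Invent. Math. \textbf{207} (2017).

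\bibitem{SV} C. Shonkwiler and D. S. Vela-Vick, \emph{Legendrian contact homology and nondestabilizability}, J. Symplectic Geom. \textbf{9} (2011); arXiv:0910.3914.

\bibitem{Si} S. Sivek, \emph{The contact homology of Legendrian knots with maximal Thurston--Bennequin invariant}, J. Symplectic Geom. \textbf{11} (2013); arXiv:1012.5038.

\end{thebibliography}

\end{document}
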